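\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Perturbation from symmetry up to the Trudinger--Moser exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem $-\Delta u=g(u)+p(x,u)$ in a bounded
planar domain has infinitely many solutions if $g$ is odd and grows like
$\exp(|u|^q)$, $0<q<2$, and the primitive of $p$ is $O(|u|^r)$ with $r<2-q$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main statement}

Let $\Omega\subset\R^2$ be a non-empty bounded open set. Consider the problem
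\begin{equation}\label{eq}
-\Delta u=g(u)+p(x,u),\qquad u\in E:=H_0^1(\Omega),
\end{equation}
where $g$ is odd, while $p$ need not have any symmetry. Denote by $G$ and $P$
the primitives of $g$ and $p$ in the variable $u$ that vanish at $u=0$, and set
$\|u\|=\|\nabla u\|_{L^2}$. The weak solutions of \eqref{eq} are the critical
points of
\begin{equation}\label{IJ}
I(u)=J(u)-\int_\Omega P(x,u)\,dx,\qquad\text{where}\quad
J(u)=\frac12\|u\|^2-\int_\Omega G(u)\,dx .
\end{equation}
We assume that $g$ is continuous, subcritical and superlinear:
\begin{itemize}
\item[$(g_1)$] for any $\eps>0$ there is $C_\eps$ such that
$|g(t)|\le C_\eps e^{\eps t^2}$ for all $t$;
\item[$(g_2)$] there are $\mu>2$ and $t_0\ge1$ such that
$0<\mu G(t)\le tg(t)$ for $t\ge t_0$.
\end{itemize}
Under these hypotheses the even functional $J$ has an unbounded sequence of
critical values \cite{AR}. The question is whether $I$ has one too.

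Fix $r\in[0,2)$ and write $\langle t\rangle=\max(1,|t|)$. We assume that $p$ is
a Carath\'eodory function such that
\begin{equation}\label{p}
|p(x,t)|\le f_0(x)+C|t|,\qquad |P(x,t)|\le h(x)\langle t\rangle^r,
\end{equation}
with some non-negative $f_0\in L^2(\Omega)$ and $h\in L^{2/(2-r)}(\Omega)$.

\begin{theorem}\label{Tmain}
There is an absolute constant $\kappa>0$ with the following property. Let
$(g_1)$, $(g_2)$ and \eqref{p} be satisfied. If
\begin{equation}\label{a0}
a_0:=\limsup_{t\to+\infty}\frac{\ln G(t)}{t^{2-r}}<\infty
\qquad\text{and}\qquad a_0\|h\|_{L^1}<\kappa,
\end{equation}
then \eqref{eq} has a sequence of solutions $u_n$ with $I(u_n)\to+\infty$.
\end{theorem}

If $a_0=0$ then the size of $p$ is not restricted. Let us single out three such
cases.

\begin{corollary}\label{Cor}
Under the hypotheses $(g_1)$, $(g_2)$ and \eqref{p}, the problem \eqref{eq} has
infinitely many solutions in each of the following cases:
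\begin{itemize}
\item[$(a)$] $\ln G(t)=O(t^q)$ as $t\to+\infty$, where $0<q<2$, and $r<2-q$;
\item[$(b)$] $r=0$, with no further condition on $g$;
\item[$(c)$] $\ln G(t)=o(t)$ as $t\to+\infty$, and $p(x,u)=f(x)$ is an
arbitrary function from $L^2(\Omega)$.
\end{itemize}
\end{corollary}

A version of Theorem \ref{Tmain} where $g$ depends also on $x$ is given in
Theorem \ref{Tgen}.

\subsection{Discussion and historical remarks}

For nonlinearities of power growth, perturbation from symmetry goes back to
Bahri and Berestycki \cite{BB}, Struwe \cite{St} and Rabinowitz \cite{Ra}.
Their method compares the size of the perturbation with the gaps between the
minimax values $c_k$ of $J$, so that everything depends on a lower bound for
$c_k$. Bahri and Lions \cite{BL} and Tanaka \cite{Ta} obtained such a bound by
finding critical points of large Morse index and estimating the number of
negative eigenvalues of the linearized operator.

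Nonlinearities of growth $\exp(|u|^q)$ in the plane were treated along these
lines by Sugimura \cite{Su}. He proved that
\begin{equation}\label{sug}
c_k\ge c\,k(\ln k)^{2/q-2}-C
\end{equation}
and deduced that $-\Delta u=g(u)+f(x)$ has infinitely many solutions if
$q<\frac12$. Tarsi \cite{Tar} combined \eqref{sug} with the method of Bolle
\cite{Bo} and allowed perturbations depending on $u$, under the condition
\begin{equation}\label{tarsi}
0<q<1,\qquad 0\le r\le 2-2q .
\end{equation}
She posed as an open problem the extension of this result to all $q$ up to the
Trudinger--Moser exponent $2$.\footnote{A result for quasilinear problems in
the full subcritical range had been announced in \cite{ST}. That paper has an
erratum, and \cite{Tar} is later than \cite{ST}.} Sterjo \cite{Ste} extended
Sugimura's theorem to polyharmonic operators, again for $q<\frac12$, and went
further under radial symmetry. To our knowledge, \eqref{tarsi} has remained the
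best condition for general domains.

Corollary \ref{Cor}$(a)$ replaces \eqref{tarsi} by
\[
0<q<2,\qquad 0\le r<2-q .
\]
Hence Tarsi's theorem does extend to every subcritical exponent, and for
$q<1$ it admits larger perturbations than was known. For a forcing term
$f(x)$, which corresponds to $r=1$, the range $q\le\frac12$ becomes $q<1$. The
value $q=1$ is included if $\|f\|_{L^1}$ is below a fixed threshold.

Let us stress what is not proved here. Theorem \ref{Tmain} says nothing about
$-\Delta u=g(u)+f(x)$ when $1<q<2$, or when $q=1$ and $f$ is large. These
cases remain open.

The exponent in \eqref{sug} comes from an eigenvalue estimate for $-\Delta-V$
in terms of $\int V\ln V$, and the logarithm costs a factor $\ln k$. We use
neither Morse indices nor eigenvalues. They are replaced by the following form
of the Trudinger inequality, in which $k$ odd constraints multiply the
admissible exponent by $k$.

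\begin{theorem}\label{Todd}
There is an absolute constant $\beta>0$ with the following property. Let $Q$ be
a square containing $\Omega$. For any integer $k\ge1$ there is a continuous odd
mapping $\Phi_k:E\setminus\{0\}\to\R^k$ such that
\begin{equation}\label{odd}
\Phi_k(u)=0\quad\Rightarrow\quad
\int_\Omega\exp\Big(\beta k\frac{u^2}{\|u\|^2}\Big)dx\le2|Q| .
\end{equation}
\end{theorem}

This inequality gives the exact order of the minimax values, which are defined
in \eqref{ck} below. We write $A\simeq B$ if $cB\le A\le CB$ with positive
constants $c,C$.

\begin{theorem}\label{Tck}
Let $g$ satisfy $(g_1)$, $(g_2)$, and let $\ln G(t)\simeq t^q$ for large $t$,
where $0<q<2$. Then, for large $k$,
\[
c_k\simeq k(\ln k)^{2/q-1}.
\]
\end{theorem}

Thus the mean gap between the values $c_k$ is of order $(\ln k)^{2/q-1}$. The
relevant functions have height of order $(\ln k)^{1/q}$, and on them the
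perturbation can be of order $(\ln k)^{r/q}$. The two orders coincide at
$r=2-q$, which explains the form of \eqref{a0}.

\subsection{Outline of the paper}

Section \ref{SecEx} contains examples.

In Section \ref{SecTiles} we prove Theorem \ref{Todd}. We cut $Q$ into $k$
tiles, each carrying at most $2/k$ of the Dirichlet integral of $u$, and let
$\Phi_k(u)$ consist of the integrals of $u$ over the tiles. Partitions adapted
to a measure are a classical tool of Birman and Solomyak \cite{BS}; a variant
with tiles other than squares was used by Grigor'yan and Nadirashvili \cite{GN}
to count eigenvalues. We need in addition that the partition depends
continuously on $u$. For this reason our tiles are arcs of the Hilbert curve.
The good geometry of such arcs is known, see Lind and Rohde \cite{LR}, and Lang
and Musil \cite{LM} used the Hilbert curve to estimate the Bernstein numbers of
a limiting Sobolev embedding. We prove directly the inequality on tiles that we
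need (Lemma \ref{Ltile}).

In Section \ref{SecMM} we introduce the minimax values, estimate them from
below by means of the Borsuk--Ulam theorem, and prove Theorem \ref{Tck}.

In Section \ref{SecUp} we show that the absence of large critical values forces
the minimax values of $I$ to grow slowly. This step follows the scheme of
\cite{BB}, \cite{St}, \cite{Ra}, except that a small dilation takes the place
of the usual truncation of the functional.

In Section \ref{SecProof} we compare the two estimates and obtain Theorem
\ref{Tmain}.

\section{Examples}\label{SecEx}

In all the examples $\Omega$ is an arbitrary non-empty bounded open set.

\smallskip\noindent\textsl{1.}
Let $0<q<2$, $0<r<2$ and $f\in L^2\cap L^{2/(2-r)}$. For the equation
\[
-\Delta u=ue^{|u|^q}+f(x)\langle u\rangle^{r-1}
\]
we have $\ln G(t)\sim t^q$, and \eqref{p} holds with $h=\max(1,1/r)|f|$. There
are infinitely many solutions if $r<2-q$, and also if $r=2-q$ and
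$\|h\|_{L^1}<\kappa$. For $q\ge1$ this is outside \eqref{tarsi}, whatever the
value of $r$.

\smallskip\noindent\textsl{2.}
By Corollary \ref{Cor}$(c)$, for any $f\in L^2$ the equation
\[
-\Delta u=u\exp\Big(\frac{|u|}{\ln(e+|u|)}\Big)+f(x)
\]
has infinitely many solutions.

\smallskip\noindent\textsl{3.}
For the forced sinh-Gordon equation
\[
-\Delta u=\lambda\sinh u+f(x),\qquad \lambda>0,\quad f\in L^2,
\]
we have $r=1$, $a_0=1$ and $h=|f|$. It has infinitely many solutions provided
$\|f\|_{L^1}<\kappa$. This threshold depends neither on $\lambda$ nor on
$\Omega$.

\smallskip\noindent\textsl{4.}
By Corollary \ref{Cor}$(b)$, for any $f\in L^2$ the equation
\[
-\Delta u=u\exp\Big(\frac{u^2}{\ln(e+u^2)}\Big)+f(x)\cos u
\]
has infinitely many solutions. Likewise, let $\tilde g$ be a continuous
function that satisfies $(g_1)$ and $(g_2)$ but is odd only outside a bounded
interval. Its even part has a bounded primitive, and its odd part satisfies
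$(g_1)$ and $(g_2)$ with a smaller $\mu$ and a larger $t_0$. Hence
$-\Delta u=\tilde g(u)$ has infinitely many solutions.

\section{Tiles of the Hilbert curve}\label{SecTiles}

\subsection{Trudinger inequality on a tile}

Let $Q=[0,1]^2$. By a \emph{cell of generation} $j\ge0$ we mean an interval
$[m4^{-j},(m+1)4^{-j}]\subset[0,1]$ with integer $m$. Two cells are
\emph{adjacent} if their intersection is a single point. The Hilbert curve is a
continuous mapping $\gamma:[0,1]\to Q$ with the following properties (see
\cite[Chapter 2]{Sa}).
\begin{itemize}
\item The images of the cells of generation $j$ are the $4^j$ closed dyadic
squares of side $2^{-j}$.
\item Adjacent cells of the same generation are mapped onto squares with a
common side.
\item For any cell $\sigma$, the mapping $\gamma$ pushes the Lebesgue measure
of $\sigma$ forward to that of $\gamma(\sigma)$.
\end{itemize}
The third property is a standard consequence of the first.

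Given $u\in H^1(Q)$ and an interval $T\subset[0,1]$, set
\[
v=u\circ\gamma,\qquad v_T=\frac1{|T|}\int_Tv\,dt,\qquad
\nu(T)=\int_T|\nabla u|^2\circ\gamma\;dt .
\]
By the third property, these objects do not depend on the choice of
representatives of $u$ and $\nabla u$.

We use two classical inequalities, both invariant under scaling. The Trudinger
inequality \cite{Tr} in the square $\gamma(\sigma)$ says that, for an absolute
constant $\beta_0>0$, any cell $\sigma$ and any positive $D\ge\nu(\sigma)$,
\begin{equation}\label{trud}
\frac1{|\sigma|}\int_\sigma\exp\Big(\beta_0\frac{|v-v_\sigma|^2}{D}\Big)dt\le2 .
\end{equation}
The Poincar\'e inequality in a $2\times1$ rectangle gives, for adjacent cells
$\sigma,\sigma'$ of the same generation,
\begin{equation}\label{poin}
|v_\sigma-v_{\sigma'}|^2\le C\nu(\sigma\cup\sigma').
\end{equation}

\begin{lemma}\label{Ladj}
If $\sigma,\sigma'$ are adjacent cells of generations $j\le j'$, then
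\[
|v_\sigma-v_{\sigma'}|^2\le C_1(1+j'-j)\,\nu(\sigma\cup\sigma'),
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\sigma''\subset\sigma$ be the cell of generation $j'$ that is adjacent to
$\sigma'$. By the Jensen inequality and \eqref{trud}, for any $D>\nu(\sigma)$,
\[
\exp\Big(\beta_0\frac{|v_{\sigma''}-v_\sigma|^2}{D}\Big)
\le\frac1{|\sigma''|}\int_{\sigma}
\exp\Big(\beta_0\frac{|v-v_\sigma|^2}{D}\Big)dt\le2\cdot4^{j'-j}.
\]
Hence $|v_{\sigma''}-v_\sigma|^2\le C(1+j'-j)\nu(\sigma)$. It remains to apply
\eqref{poin} to $\sigma''$ and $\sigma'$.
\end{proof}

The next lemma extends \eqref{trud} from cells to all intervals.

\begin{lemma}\label{Ltile}
There is an absolute constant $\beta_2>0$ such that, for any closed interval
$T\subset[0,1]$ of positive length and any positive $D\ge\nu(T)$,
\[
\frac1{|T|}\int_T\exp\Big(\beta_2\frac{|v-v_T|^2}{D}\Big)dt\le2 .
\]
\end{lemma}

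\begin{proof}
Dividing $u$ by $\sqrt D$, we can assume that $D=1$. Call a cell
\emph{maximal} if it lies in $T$ and is not a part of a larger cell lying in
$T$. The maximal cells have disjoint interiors and cover the interior of $T$.
Let $j_0$ be the smallest generation of a maximal cell. For $j\ge j_0$, denote
by $T_j$ the union of all cells of generation $j$ lying in $T$. The sets $T_j$
form an increasing sequence of intervals, and $T_j$ is the union of the maximal
cells of generations at most $j$.

Each generation contains at most six maximal cells. Indeed, any seven
consecutive cells of generation $j_0$ would cover a cell of generation $j_0-1$.
For $j>j_0$, at most three cells are added to $T_{j-1}$ on either side, since
four of them would form a cell of generation $j-1$.

Fix a maximal cell $\sigma_0$ of generation $j_0$, and let $\sigma$ be a maximal
cell of generation $j$. Let $\sigma_0,\sigma_1,\dots,\sigma_n=\sigma$ be the
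consecutive maximal cells from $\sigma_0$ to $\sigma$. Since all the intervals
$T_i$ contain $\sigma_0$, the generations $j_m$ of the cells $\sigma_m$ do not
decrease, and $n\le6(1+j-j_0)$. By Lemma \ref{Ladj} and the Cauchy--Schwarz
inequality,
\begin{align*}
|v_\sigma-v_{\sigma_0}|^2
&\le C_1\sum_{m=0}^{n-1}(1+j_{m+1}-j_m)
\sum_{m=0}^{n-1}\nu(\sigma_m\cup\sigma_{m+1})\\
&\le 2C_1(n+j-j_0)\le14C_1(1+j-j_0).
\end{align*}
Choose $\beta_1>0$ so that $2\beta_1\le\beta_0$ and $28C_1\beta_1\le\ln2$.
Summing over the maximal cells and using \eqref{trud}, we obtain
\begin{align*}
\int_Te^{\beta_1|v-v_{\sigma_0}|^2}dt
&\le\sum_\sigma e^{2\beta_1|v_\sigma-v_{\sigma_0}|^2}
\int_\sigma e^{2\beta_1|v-v_\sigma|^2}dt\\
&\le\sum_{j\ge j_0}6\cdot2^{1+j-j_0}\cdot2\cdot4^{-j}
=48\cdot4^{-j_0}\le48|T| .
\end{align*}
The Jensen inequality yields $e^{\beta_1|v_T-v_{\sigma_0}|^2}\le48$. Since
$\frac12|v-v_T|^2\le|v-v_{\sigma_0}|^2+|v_T-v_{\sigma_0}|^2$, it follows that
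\[
\frac1{|T|}\int_Te^{\frac12\beta_1|v-v_T|^2}dt\le48^2<2^{12}.
\]
By the H\"older inequality, the claim holds with $\beta_2=\beta_1/24$.
\end{proof}

\subsection{A continuous partition}

\begin{proof}[Proof of Theorem \ref{Todd}]
The Dirichlet integral is invariant under similarities of the plane, so we can
assume that $Q=[0,1]^2$. Extend $u\in E\setminus\{0\}$ by zero to $Q$, and set
\[
F_u(t)=t+\frac{\nu([0,t])}{\|u\|^2},\qquad t\in[0,1].
\]
This function is continuous, $F_u(0)=0$, $F_u(1)=2$, and
\begin{equation}\label{slope}
F_u(t')-F_u(t)\ge t'-t\qquad\text{for }t'\ge t.
\end{equation}
Define $\theta_i(u)=F_u^{-1}(2i/k)$ for $i=0,\dots,k$, and let
\[
\Phi_k(u)=\Big(\int_{\theta_{i-1}(u)}^{\theta_i(u)}u\circ\gamma\;dt\Big)_{i=1}^k .
\]
Since $F_{-u}=F_u$, the mapping $\Phi_k$ is odd.

Let $u_n\to u$ in $E\setminus\{0\}$. Then $u_n\circ\gamma\to u\circ\gamma$ and
$|\nabla u_n|^2\circ\gamma\to|\nabla u|^2\circ\gamma$ in $L^1(0,1)$. Hence
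$F_{u_n}\to F_u$ uniformly, and by \eqref{slope}
\[
|\theta_i(u_n)-\theta_i(u)|\le\sup|F_{u_n}-F_u|\to0.
\]
Therefore $\Phi_k$ is continuous.

Each interval $T=[\theta_{i-1}(u),\theta_i(u)]$ satisfies
$\nu(T)\le2\|u\|^2/k$. If $\Phi_k(u)=0$ then also $v_T=0$, and Lemma
\ref{Ltile} with $D=2\|u\|^2/k$ gives
\[
\int_T\exp\Big(\frac{\beta_2}2\,k\frac{v^2}{\|u\|^2}\Big)dt\le2|T| .
\]
Adding up over the $k$ intervals, we obtain \eqref{odd} with $\beta=\beta_2/2$.
\end{proof}

\section{Minimax values}\label{SecMM}

\subsection{Generalities}

From now on we allow $g$ to depend on $x$. We assume that
$g\in C(\overline\Omega\times\R)$ is odd in $t$ and satisfies $(g_1)$, $(g_2)$
with constants independent of $x\in\overline\Omega$, and that $p$ satisfies
\eqref{p}. The functionals $I,J$ are defined by \eqref{IJ} with $G(x,u)$ in
place of $G(u)$. Set
\[
G_*(t)=\min_{x\in\overline\Omega}G(x,t),\qquad
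A(\eps)=\sup_{x\in\overline\Omega,\ t\in\R}|G(x,t)|e^{-\eps t^2}.
\]
By $(g_1)$, $A(\eps)$ is finite for any $\eps>0$. By $(g_2)$,
\begin{equation}\label{hom}
G(x,st)\ge s^\mu G(x,t)>0\qquad\text{for }s\ge1,\ |t|\ge t_0 .
\end{equation}
In particular, $G_*(t)\ge c|t|^\mu-C$ for all $t$. Since also
$|P(x,t)|+|tp(x,t)|\le f_0(x)^2+Ct^2$, both $I$ and $J$ tend to $-\infty$ at
infinity in any finite dimensional subspace of $E$.

The next lemma is standard, and we recall the proof for completeness.

\begin{lemma}\label{LPS}
The functional $I$ belongs to $C^1(E)$ and satisfies the Palais--Smale
condition.
\end{lemma}

\begin{proof}
By $(g_1)$ and the Trudinger inequality, the mapping $u\mapsto g(x,u)$ takes
bounded subsets of $E$ to bounded subsets of $L^4(\Omega)$. By the Vitali
theorem it is continuous from $E$ to $L^2(\Omega)$. By \eqref{p}, the mapping
$u\mapsto p(x,u)$ is also bounded and continuous from $E$ to $L^2(\Omega)$.
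Hence $I\in C^1(E)$.

Let $I(u_n)$ be bounded and $I'(u_n)\to0$. Fix $\mu'\in(2,\mu)$. By $(g_2)$ we
have $tg/\mu'-G\ge c|t|^\mu-C$, which dominates the terms containing $p$ and
$P$. Therefore
\[
I(u_n)-\frac1{\mu'}I'(u_n)u_n\ge\Big(\frac12-\frac1{\mu'}\Big)\|u_n\|^2-C,
\]
and $\{u_n\}$ is bounded. Along a subsequence, $u_n\to u$ weakly in $E$ and
strongly in $L^2$. Since $g(x,u_n)+p(x,u_n)$ is bounded in $L^2$ and
$I'(u_n)(u_n-u)\to0$, we obtain $\int\nabla u_n\cdot\nabla(u_n-u)\,dx\to0$.
Hence $u_n\to u$ in $E$.
\end{proof}

For $k\ge0$, denote by $\Gamma_k$ the set of all continuous odd mappings
$\varphi:\R^k\to E$ that coincide outside a bounded set with an injective
linear mapping, which may depend on $\varphi$. The set $\Gamma_0$ consists of
the zero mapping. Define
\begin{equation}\label{ck}
c_k=\inf_{\varphi\in\Gamma_k}\sup_{\R^k}J\circ\varphi,\qquad
b_k=\inf_{\varphi\in\Gamma_k}\sup_{\R^k}I\circ\varphi .
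\end{equation}
These numbers are finite and non-negative, and $b_0=0$. In the usual definition
of the symmetric minimax values the linear mapping is fixed in advance, so any
lower bound for $c_k$ holds for those values as well.

\subsection{Lower bound}

Fix a square $Q\supset\Omega$.

\begin{proposition}\label{Plow}
Let $k\ge1$ and $\eps>0$. The image of any $\varphi\in\Gamma_{k+1}$ contains a
function $u$ such that
\[
\|u\|^2=\frac{\beta k}{\eps}\qquad\text{and}\qquad
\int_\Omega|G(x,u)|\,dx\le2|Q|A(\eps).
\]
Consequently,
\begin{equation}\label{cklow}
c_{k+1}\ge\frac{\beta k}{2\eps}-2|Q|A(\eps).
\end{equation}
\end{proposition}

\begin{proof}
The set $O=\{y\in\R^{k+1}:\|\varphi(y)\|^2<\beta k/\eps\}$ is a bounded open
symmetric neighborhood of the origin. By the Borsuk--Ulam theorem, the
continuous odd mapping $\Phi_k\circ\varphi:\partial O\to\R^k$ vanishes at some
point $y$. The function $u=\varphi(y)$ satisfies $\|u\|^2=\beta k/\eps$, and
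Theorem \ref{Todd} yields $\int_\Omega e^{\eps u^2}dx\le2|Q|$. It remains to use
the definition of $A(\eps)$.
\end{proof}

\subsection{Exact order of growth}

For $0<q<2$ and $K,\eps>0$ we have
\begin{equation}\label{young}
K|t|^q-\eps t^2\le K(K/\eps)^{q/(2-q)}\qquad\text{for all }t,
\end{equation}
because the left hand side is non-positive when $|t|^{2-q}\ge K/\eps$.

\begin{proof}[Proof of Theorem \ref{Tck}]
By \eqref{young}, $A(\eps)\le C\exp(C\eps^{-q/(2-q)})$. Take
$\eps=K_1(\ln k)^{-(2-q)/q}$ with $K_1$ so large that $A(\eps)\le C\sqrt k$.
Then \eqref{cklow} gives the lower bound.

To prove the upper bound, choose in $\Omega$ disjoint disks with centers
$x_1,\dots,x_k$ and radius $\rho=ck^{-1/2}$, where $k$ is so large that
$\rho<1/e$. Set
\[
w_i(x)=\min\Big(1,\ \frac{\ln_+(\rho/|x-x_i|)}{\ln(1/\rho)}\Big).
\]
Then $\|w_i\|^2=2\pi/\ln(1/\rho)$, and $w_i=1$ in a disk of radius $\rho^2$.
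Since $G$ is bounded from below, we have, for all $y\in\R$,
\[
J(yw_i)\le\frac{\pi y^2}{\ln(1/\rho)}-\pi\rho^4G(y)+C\rho^2 .
\]
If $|y|\ge K_2(\ln k)^{1/q}$ with a large enough $K_2$, then
$\rho^4G(y)\ge y^2$ and $J(yw_i)\le C\rho^2$. For all other $y$ we have
$J(yw_i)\le C(\ln k)^{2/q-1}$. The mapping $\varphi(y)=\sum y_iw_i$ belongs to
$\Gamma_k$, and $J(\varphi(y))=\sum J(y_iw_i)$ because the disks are disjoint.
Hence $c_k\le Ck(\ln k)^{2/q-1}$.
\end{proof}

\section{Upper bound in the absence of critical values}\label{SecUp}

\subsection{Size of the perturbation}

Set
\[
W(u)=\int_\Omega h\langle u\rangle^r\,dx,\qquad
N(u)=\int_{\{|u|\ge t_0\}}G(x,u)\,dx .
\]
Both functionals are even and non-negative, and $|I(u)-J(u)|\le W(u)$. Fix a
constant $H>\|h\|_{L^1}$. In this section $M\ge t_0$ is a large parameter, and
the constants $C,C_H$ do not depend on $M$ or $u$.

\begin{lemma}\label{LW}
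There is $C_H>0$ such that, for all $M\ge t_0$ and $u\in E$,
\begin{equation}\label{W}
W(u)\le HM^r+\tau N(u),\qquad\text{where}\quad\tau=\frac{C_HM^r}{G_*(M)} .
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$ this is obvious, so let $r>0$. By \eqref{hom} we have
$t^2\le M^2G(x,t)/G_*(M)$ for $|t|\ge M$. The H\"older inequality yields
\begin{align*}
W(u)&\le M^r\|h\|_{L^1}
+\|h\|_{L^{2/(2-r)}}\Big(\int_{\{|u|>M\}}u^2dx\Big)^{r/2}\\
&\le M^r\Big(\|h\|_{L^1}
+\|h\|_{L^{2/(2-r)}}\Big(\frac{N(u)}{G_*(M)}\Big)^{r/2}\Big).
\end{align*}
Since $0<r/2<1$, for any $\eta>0$ we have $z^{r/2}\le\eta+C_\eta z$ for all
$z\ge0$. Taking $\eta$ small enough, we obtain \eqref{W}.
\end{proof}

Note that $\tau\to0$ as $M\to\infty$, because $G_*(M)\ge cM^\mu$. The term
$\tau N(u)$ is not bounded on the sublevel sets of $I$. The next lemma absorbs
it by a dilation with the factor
\begin{equation}\label{s}
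s=(1+2\tau)^{1/(\mu-2)} .
\end{equation}

\begin{lemma}\label{Ldil}
If $M$ is large enough then, for all $u\in E$ and for both signs,
\[
I(\pm su)\le s^2\big(I(u)+3HM^r\big).
\]
\end{lemma}

\begin{proof}
We can assume that $s\le2$. For $|t|\ge t_0$, \eqref{hom} and \eqref{s} give
$G(x,st)\ge s^2(1+2\tau)G(x,t)$. For $|t|<t_0$ we have
$|G(x,st)-s^2G(x,t)|\le C(s-1)$, since $g$ is bounded on
$\overline\Omega\times[-2t_0,2t_0]$. Hence
\[
J(su)\le s^2\big(J(u)-2\tau N(u)\big)+C(s-1).
\]
Using $W(su)\le s^2W(u)$, $J(u)\le I(u)+W(u)$ and \eqref{W}, we obtain
\begin{align*}
I(\pm su)\le J(su)+W(su)
&\le s^2\big(I(u)+2W(u)-2\tau N(u)\big)+C(s-1)\\
&\le s^2\big(I(u)+2HM^r\big)+C(s-1).
\end{align*}
For large $M$ we have $C(s-1)\le H\le HM^r$, which finishes the proof.
\end{proof}

\subsection{Adding one dimension}

We use the following deformation theorem (see \cite[Chapter I, \S3]{Ch}). If
$I\in C^1(E)$ satisfies the Palais--Smale condition and has no critical values
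in $[b,B]$, then there is a continuous mapping
$\mathcal R:\{I\le B\}\to\{I\le b\}$ that is the identity on $\{I\le b\}$.

\begin{proposition}\label{Pup}
Assume that $I$ has no critical values in $[b_*,+\infty)$, where $b_*\ge0$. If
$M$ is large enough then, for all $k\ge0$,
\begin{equation}\label{up}
b_k\le s^{2k}\big(b_*+3kHM^r\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be as in Lemma \ref{Ldil}. Since $b_0=0$ and $s\ge1$, it suffices to
prove that
\begin{equation}\label{step}
b_{k+1}\le s^2\big(\max(b_k,b_*)+3HM^r\big).
\end{equation}
Take $b>\max(b_k,b_*)$ and $\varphi\in\Gamma_k$ with $I\circ\varphi\le b$. Let
$L$ be the injective linear mapping that coincides with $\varphi$ outside a
bounded set. Choose $w\in E\setminus L(\R^k)$, so that $L'(y,t)=Ly+tw$ is
injective on $\R^{k+1}$. On the half-space $\{t\ge0\}$ define
\[
\psi(y,t)=L'(y,t)+(1-t)_+\big(\varphi(y)-Ly\big).
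\]
Then $\psi(y,0)=\varphi(y)$, and $\psi=L'$ outside a bounded set. Hence
$I\circ\psi\le0$ outside a bounded set, and $I\circ\psi\le B$ everywhere for
some $B>b$.

Let $\mathcal R$ be the retraction of $\{I\le B\}$ onto $\{I\le b\}$, and set
$\tilde\psi=\mathcal R\circ\psi$. Then $I\circ\tilde\psi\le b$. Moreover,
$\tilde\psi(y,0)=\varphi(y)$, and $\tilde\psi=L'$ outside a bounded set. Define
\[
\chi(y,t)=
\begin{cases}
s\tilde\psi(y,t),&t\ge0,\\
-s\tilde\psi(-y,-t),&t\le0 .
\end{cases}
\]
The two formulas agree at $t=0$, because $\varphi$ is odd. The mapping $\chi$
is continuous, odd, and equal to $sL'$ outside a bounded set, that is,
$\chi\in\Gamma_{k+1}$. By Lemma \ref{Ldil}, $I\circ\chi\le s^2(b+3HM^r)$.
Letting $b\to\max(b_k,b_*)$, we obtain \eqref{step}.
\end{proof}

\section{Existence of infinitely many solutions}\label{SecProof}

Set $\kappa=\beta/6$, where $\beta$ is the constant from Theorem \ref{Todd}.

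\begin{theorem}\label{Tgen}
Let $g(x,t)$ and $p(x,t)$ be as in Section \ref{SecMM}. Assume that, for some
$a>0$,
\begin{equation}\label{crit}
a\|h\|_{L^1}<\kappa\qquad\text{and}\qquad
\liminf_{M\to\infty}\frac{A(aM^{-r})}{G_*(M)}=0 .
\end{equation}
Then the set of critical values of $I$ is unbounded from above.
\end{theorem}

\begin{proof}
Assume on the contrary that $I$ has no critical values in $[b_*,+\infty)$ for
some $b_*\ge0$. Choose $H>\|h\|_{L^1}$ so that
\begin{equation}\label{H}
6aH<\beta .
\end{equation}
Set $\eps=aM^{-r}$, and let $M\to\infty$ along a sequence for which
$A(\eps)=o(G_*(M))$. We have also $M^2=o(G_*(M))$. Hence the quantity
\[
\Lambda=\big((A(\eps)+M^2)\,G_*(M)\big)^{1/2}
\]
satisfies
\begin{equation}\label{Lam}
A(\eps)+M^2=o(\Lambda)\qquad\text{and}\qquad\Lambda=o(G_*(M)).
\end{equation}
Put $k=\lfloor\Lambda M^{-r}\rfloor$. By \eqref{Lam} we have $k\to\infty$,
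$kM^r\sim\Lambda$ and $k\tau\le C_H\Lambda/G_*(M)\to0$. It follows from
\eqref{s} that $s^{2(k+1)}\to1$, and Proposition \ref{Pup} yields
\begin{equation}\label{b<}
b_{k+1}\le(3H+o(1))\Lambda .
\end{equation}

On the other hand, for any $\varphi\in\Gamma_{k+1}$, let $u$ be the function
from Proposition \ref{Plow}. Then $N(u)\le2|Q|A(\eps)$, and by \eqref{W}
\[
I(u)\ge J(u)-W(u)\ge\frac{\beta kM^r}{2a}-2(1+\tau)|Q|A(\eps)-HM^r .
\]
The right hand side does not depend on $\varphi$. By \eqref{Lam} we conclude
that
\begin{equation}\label{b>}
b_{k+1}\ge\Big(\frac\beta{2a}-o(1)\Big)\Lambda .
\end{equation}
The estimates \eqref{b<} and \eqref{b>} contradict \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Now $G_*=G$, and $a_0\ge0$ because $G(t)\to+\infty$. Choose $a>a_0$ with
$a\|h\|_{L^1}<\kappa$, and set $\eps=aM^{-r}$. By Theorem \ref{Tgen} it
suffices to show that $A(\eps)=o(G(M))$ as $M\to\infty$.

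Fix $\delta\in(0,1)$, and let $M$ be large enough, in particular
$\delta M\ge t_0$. We estimate $|G(t)|e^{-\eps t^2}$ in three ranges.
\begin{itemize}
\item If $|t|\ge M$ then $\ln G(t)\le a|t|^{2-r}\le\eps t^2$, so that
$G(t)e^{-\eps t^2}\le1$.
\item If $\delta M\le|t|\le M$ then
$G(t)e^{-\eps t^2}\le G(M)\exp(-a\delta^2M^{2-r})$.
\item If $|t|\le\delta M$ then $|G(t)|\le C+\delta^\mu G(M)$ by \eqref{hom}.
\end{itemize}
Since $r<2$, it follows that
$\limsup_{M\to\infty}A(\eps)/G(M)\le\delta^\mu$. Letting $\delta\to0$, we
finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
In each of the three cases $a_0=0$. For $(a)$ this follows from $q<2-r$, and
for $(b)$ from $(g_1)$. In the case $(c)$ we take $r=1$ and $h=f_0=|f|$.
\end{proof}

Finally, let us apply Theorem \ref{Tgen} to nonlinearities whose rate of growth
varies with $x$, as in \cite{Su} and \cite{Tar}. The condition \eqref{q12} below
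should be compared with the condition $r/q_1\le2/q_2-2$ of \cite{Tar}.

\begin{corollary}
Let $g(x,t)$ and $p(x,t)$ be as in Section \ref{SecMM}, and let
\[
c\,e^{t^{q_1}}\le G(x,t)\le Ce^{t^{q_2}}\qquad
\text{for }x\in\overline\Omega,\ t\ge t_0,
\]
where $0<q_1\le q_2<2$. If
\begin{equation}\label{q12}
\frac r{q_1}<\frac2{q_2}-1,
\end{equation}
then the set of critical values of $I$ is unbounded from above.
\end{corollary}

\begin{proof}
Take any $a>0$ with $a\|h\|_{L^1}<\kappa$. By \eqref{young},
\[
A(aM^{-r})\le C\exp\big(C_aM^{rq_2/(2-q_2)}\big),
\]
whereas $G_*(M)\ge c\exp(M^{q_1})$. The inequality \eqref{q12} means that
$rq_2/(2-q_2)<q_1$, whence \eqref{crit} follows.
\end{proof}

\end{document}
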